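\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\age}{age}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\I{{\mathcal I}}
\def\L{{\mathcal L}}
\def\P{{\mathfrak P}}
\def\Rb{\overline{\mathcal R}}
\def\Mb{\overline{\mathcal M}}

\begin{document}

\title[Birational geometry of $\R_{g,2n}$]{Unirationality of $\R_{8,2}$ and the birational type of $\R_{g,2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
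Let $\R_{g,2n}$ be the moduli space of double covers of genus $g$ curves with $2n$ branch points. We prove that $\R_{6,2}$ and $\R_{8,2}$ are unirational. For $n\geq 4$ and $g\geq 2$ we show that $\R_{g,2n}$ is unirational exactly when $g\leq\min\{9,2n\}$, and of general type exactly when $g>2n$. We also prove that $\R_{g,4}$ and $\R_{g,6}$ are of general type outside an explicit finite list of genera.
\end{abstract}
\maketitle

\section{Introduction}

Double covers of complex curves are the input of Mumford's construction of Prym varieties \cite{Mu}. A cover of a genus $g$ curve with $2n>0$ branch points is encoded by a square root of its branch divisor. Such covers have the moduli space
\[
\R_{g,2n}=\{(C,B,L)\;|\;[C]\in\M_g,\ B\in\Sym^{2n}(C)\text{ reduced},\ L^{2}\simeq\O_C(B)\},
\]
which is irreducible of dimension $3g-3+2n$. We always assume $g\geq2$.

The \'etale analogue $\R_g$ has been studied extensively (cf.\ \cite{FL,FJP} and the references there), but less is known in the ramified case. Verra proved that $\R_{2,6}$ is rational \cite{NOV}. Bud \cite{Bu} showed that $\R_{g,2}$ is uniruled for $3\leq g\leq 6$ and of general type for $g\geq16$. Using Nikulin surfaces, Knutsen, Lelli-Chiesa and Verra \cite{KLV} obtained the unirationality of $\R_{g,2}$ for $3\leq g\leq5$, of $\R_{g,4}$ for $2\leq g\leq 5$, and of $\R_{3,6}$. Their construction covers only a divisor in $\R_{6,2}$, and it has too few parameters in higher genus. Our first result goes past this range.

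\begin{thm}\label{main1}
The moduli spaces $\R_{6,2}$ and $\R_{8,2}$ are unirational.
\end{thm}

If $g\leq 2n$, then $\R_{g,2n}$ is birationally fibred in projective spaces over the universal Picard variety. Known results then imply that it is unirational precisely for $g\leq 9$ (cf.\ Proposition \ref{picard}); this applies, for instance, to $\R_{g,6}$ with $g\leq 6$. One might expect the same threshold for every $n$. Our second result shows that this is false, since $\R_{9,8}$ is of general type.

\begin{thm}\label{main2}
Assume $g>2n$. Then $\R_{g,2n}$ is of general type in each of the following cases:
\begin{itemize}
\item[(a)] $n\geq4$;
\item[(b)] $n=3$, $g\geq10$ and $g\neq11$;
\item[(c)] $n=2$, $g\geq13$ and $g\neq14$.
\end{itemize}
\end{thm}

This settles the unirationality problem for covers with at least eight branch points.

\begin{cor}\label{class}
Let $n\geq4$. Then $\R_{g,2n}$ is unirational if and only if $g\leq\min\{9,2n\}$, and it is of general type if and only if $g>2n$.
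\end{cor}

For $n\leq 3$ we do not reach a complete classification. We do not treat $\R_{g,2}$ for $g=7$ and $9\leq g\leq15$, nor $\R_{g,4}$ for $6\leq g\leq12$ and $g=14$, nor $\R_{g,6}$ for $g=7,8,9,11$.

The proof of Theorem \ref{main1} uses contact curves, a classical tool for studying theta characteristics (cf.\ \cite[Ch.~4]{Do}). If two curves on a surface are tangent at all but a few of their common points, then the divisor of tangency defines a square root on each of them. We use this to pass from a general point of $\R_{8,2}$ to a tetragonal curve of genus $7$, then to a trigonal curve of genus $6$, and finally to a curve of genus $2$. Each step can be reversed by linear algebra.

Theorem \ref{main2} follows the strategy of Harris and Mumford \cite{HM}. When $g+n$ is odd, the effective divisor we need is a difference variety, described as a theta divisor by Farkas, Musta\c{t}\u{a} and Popa \cite{FMP}. For $n=0$ this divisor was used by Farkas and Ludwig \cite{FL}. When $g+n$ is even no difference variety is a divisor, and we use instead the branch locus of a generically finite difference map.

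Section \ref{sec:roots} contains two lemmas on square roots and contact curves. Sections \ref{sec:82} and \ref{sec:62} prove Theorem \ref{main1}. The divisors are constructed in Section \ref{sec:div}, and Theorem \ref{main2} and Corollary \ref{class} are proved in Section \ref{sec:gt}. Appendix \ref{app} deals with the singularities of the compactified moduli space.

\section{Square roots and contact curves}\label{sec:roots}

\subsection{General square roots}
We call a line bundle on a curve \emph{natural} if $h^0\cdot h^1=0$. Given a smooth curve $C$ of genus $g$ and a line bundle $A$ of odd degree, we set
\[
Z(C,A):=\{(y,N)\in C\times\Pic(C)\;|\;N^2\simeq A(-y)\}.
\]

\begin{lemma}\label{roots}
\begin{itemize}
\item[(i)] The curve $Z(C,A)$ is irreducible. For fixed $A'\in\Pic(C)$ and $k\in\ZZ$, the bundle $N\otimes A'(ky)$ is natural for a general $(y,N)\in Z(C,A)$.
\item[(ii)] Let $\deg A=2g+1$. Assume that $C$ is hyperelliptic, or that $(C,A)$ is general in an irreducible family whose image in $\M_g$ has a hyperelliptic curve in its closure. Then for a general $(y,N)$ the system $|N|$ consists of one divisor $D$. Moreover, $D+y$ is reduced and avoids any preassigned finite set.
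\end{itemize}
\end{lemma}

\begin{proof}
The map $Z(C,A)\to C$ is a pull-back of the multiplication by $2$ on the Jacobian $J$. This \'etale cover is connected because $\pi_1(C)\to\pi_1(J)$ is onto.

For the rest of (i) it suffices to show that every line bundle has a natural twist by some $\eta\in J[2]$. Adding or subtracting points, we may assume that its degree is $g-1$. We must then show that no translate $\Theta$ of the theta divisor contains $J[2]$. The divisors $t_\eta^*(2\Theta)$ span $|2\Theta|$, since the theta group acts irreducibly. As $|2\Theta|$ is base point free, they cannot all pass through $0$.

In (ii), everything follows from (i) except that $D$ is reduced. Suppose first that $C$ has a hyperelliptic pencil $h$. By (i), the system $|D+y|$ is a pencil and $h^0(D+y-h)=0$, so this pencil has no base points. Now move $y$. We get rational functions $f_t$ with divisor $2D_t+y_t-2D-y$ and $f_0=1$. The derivative of $f_t$ at $t=0$ has a pole at $y$, and its polar divisor is at most $D_{\rm red}+y$. Hence $D-D_{\rm red}$ is contained in the base locus of $|D+y|$, and $D$ is reduced.

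In the other case, specialize $C$ to a smooth hyperelliptic curve over a discrete valuation ring. The bundle $A$ extends, and the curves $Z(C,A)$ form an \'etale cover of the family. We conclude because having a unique and reduced divisor is an open condition on line bundles of degree $g$.
\end{proof}

\subsection{Curves tangent to a fixed curve}
The following bound is standard.

\begin{lemma}\label{contact}
Let $Y$ be an effective divisor on a smooth projective surface $X$, and let $V$ be an irreducible locally closed set of smooth curves in a linear system on $X$. Assume that a general $C\in V$ meets no multiple component of $Y$ and satisfies $Y|_C=2D+P+P'$, where $D+P+P'$ is reduced and $P\subset X$ does not depend on $C$. Then $\dim V\leq h^0(\O_C(C)(-D-P))$.
\end{lemma}

\begin{proof}
A tangent vector to $V$ at a general $C$ is a section $\dot f$ of $\O_C(C)$, the derivative of a family of equations $f_t$. It vanishes at the points shared by all nearby curves of $V$. These include $P$ and the points of $D$ at which $Y$ is singular, because those singularities are isolated. Near any other point of $D$, the restriction $f_t|_Y$ has a double zero for all $t$, so $\dot f$ vanishes there too.
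\end{proof}

\section{The case $\R_{8,2}$}\label{sec:82}

Let $\T$ be the moduli space of tuples $(T,y,M,D',R)$, where $T$ is a smooth trigonal curve of genus $6$ with trigonal pencil $A$, and
\[
y\in T,\qquad M^2\simeq A(y),\qquad D'\in\Sym^7(T),\qquad R\in|A|.
\]
By Lemma \ref{roots}(i), it is irreducible of dimension $13+1+7+1=22$. The goal of this section is the following result.

\begin{thm}\label{82}
The space $\T$ is unirational, and $\R_{8,2}$ is dominated by $\T\times\PP^1$. In particular, $\R_{8,2}$ is unirational.
\end{thm}

Let $X$ be the blow-up of $\PP^1\times\PP^1$ at $8$ general points. We denote by $F$ and $G$ the classes of the two rulings, and by $E$ the sum of the exceptional curves. We set $H:=F-K_X=3F+2G-E$. We will use the following linear systems, writing the same letter for a class and for a curve in it:
\[
\begin{array}{l|ccc}
 &\text{self-intersection}&\text{genus}&\text{dimension}\\ \hline
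C=5F+5G-2E&18&8&11\\
\Gamma=6F+4G-2E&16&7&10\\
T=8F+3G-2E&16&6&11
\end{array}
\]
Restriction to the smooth anticanonical curve shows that $|F-K_X|$ and $|G-K_X|$ are base point free. So is the pencil of rational curves $|4F+G-E|$. Therefore
\[
C=H+(G-K_X),\qquad \Gamma=2H,\qquad T=2(4F+G-E)+G
\]
are base point free, and their general members are smooth and irreducible. Since $-K_X$ is nef, the dimensions in the table follow from Kawamata--Viehweg vanishing.

We have $C\cdot\Gamma=\Gamma\cdot T=18$. The construction rests on the fact that
\begin{equation}\label{van}
\Gamma-C=F-G,\quad C-\Gamma=G-F\quad\text{and}\quad T-\Gamma=2F-G\quad\text{have no cohomology.}
\end{equation}

\begin{lemma}\label{moduli}
As $X$ varies, the curves $C$ dominate $\M_8$, and the curves $\Gamma$ dominate the tetragonal locus in $\M_7$.
\end{lemma}

\begin{proof}
As $h^1(K_X-2F)=0$, adjunction gives $h^1(\O_C(2F))=h^0(F+3G-E)=0$. By symmetry $h^1(\O_C(2G))=0$. Hence the map $C\to\PP^1\times\PP^1$ extends to any small deformation of $C$. Its image remains a curve of bidegree $(5,5)$ with $8$ nodes, which proves the first assertion. Likewise $h^1(\O_\Gamma(2G))=h^0(4F-E)=0$. So the map given by $|G|$ extends to any small deformation of the degree $4$ cover $\Gamma\to\PP^1$ given by $|F|$.
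\end{proof}

The closure of the tetragonal locus contains the hyperelliptic curves. Thus Lemma \ref{roots}(ii) applies to both families. We consider the moduli spaces
\begin{align*}
\A&:=\{(X,C,x,y,N)\;|\;x,y\in C,\ N^2\simeq\O_C(\Gamma)(-x-y)\},\\
\B&:=\{(X,\Gamma,x,y,N_1)\;|\;x,y\in \Gamma,\ N_1^2\simeq\O_\Gamma(C)(-x-y)\},
\end{align*}
where the curves are smooth and $X$ is marked with the classes $F$ and $G$. Both spaces are irreducible by Lemma \ref{roots}(i). Their fibres $\A_X$ and $\B_X$ over a fixed $X$ have dimensions $13$ and $12$, and $\dim\B=22$. The bundles $N$ and $N_1$ have degree $8$. By Lemma \ref{moduli}, the map
\begin{equation}\label{dom}
\A\dashrightarrow\R_{8,2},\qquad (X,C,x,y,N)\mapsto(C,\,x+y,\,\O_C(H)\otimes N^{-1})
\end{equation}
is dominant.

\begin{prop}\label{step1}
At a general point of $\B$ the system $|N_1|$ is a pencil. The space $\A$ is birational to the space of pairs consisting of such a point and a divisor $D\in|N_1|$.
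\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{roots}(i). Take a general point of $\A$ and let $D$ be the divisor in $|N|$. By Lemma \ref{roots}(ii), the divisor $D+x+y$ is reduced. By \eqref{van} there is a unique $\Gamma\in|2H|$ with
\[
\Gamma|_C=2D+x+y.
\]
No multiple component $\Gamma_1$ of $\Gamma$ meets $C$. Indeed, $N(-\Gamma_1)$ would then be effective of degree at most $7$. This contradicts Lemma \ref{roots}(i), since only finitely many classes $\Gamma_1$ can occur.

Consider the map sending a point of $\A_X$ to $(\Gamma,x,y)$. A point of a fibre is determined by the curve $C$. By Lemmas \ref{contact} and \ref{roots}(i), a general fibre has dimension at most
\[
h^0(\O_C(C)(-D-x-y))=h^0(N(G-F))=1.
\]
The image therefore has dimension at least $12=\dim|\Gamma|+2$. It follows that $\Gamma$ is general in its linear system, hence smooth, and that $x,y$ are general points on it. Thus $C|_\Gamma=2D+x+y$, and setting $N_1:=\O_\Gamma(D)$ defines a dominant map $\A\dashrightarrow\B$.

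By \eqref{van}, the curve $C$ is determined by $C|_\Gamma$. So $\A$ maps generically injectively to the space of pairs in the statement, which is irreducible of the same dimension.
\end{proof}

Now take a general point of $\B$. Let $F_x\in|F|$ be the fibre through $x$, and write $F_x|_\Gamma=x+R$, so that $\deg R=3$. The line bundle $N_2:=N_1(F-G)(x)$ has degree $7$. Since $T=C+3F-2G$, it satisfies
\[
N_2^2\simeq\O_\Gamma(T)(-R-y).
\]
By Lemma \ref{roots}(ii), the system $|N_2|$ consists of one divisor $D'$, and $D'+R+x+y$ is reduced. By \eqref{van} there is a unique curve $T$ with
\begin{equation}\label{second}
T|_\Gamma=2D'+R+y.
\end{equation}
This curve does not pass through $x$, so it does not contain $F_x$. As $T\cdot F=3$, we get $T\cap F_x=R$.

\begin{lemma}\label{smoothT}
The curve $T$ is smooth and irreducible.
\end{lemma}

\begin{proof}
As in the previous proof, no multiple component of $T$ meets $\Gamma$. Consider the map $\B_X\dashrightarrow|T|\times|F|$ given by $(T,F_x)$. Along a fibre the divisor $R$ is constant, and a point of the fibre is determined by $\Gamma$. By Lemma \ref{contact}, a general fibre has dimension at most
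\[
h^0(\O_\Gamma(\Gamma)(-D'-R))=h^0(N_2(G-2F)(y)).
\]
This number is $0$ by Lemma \ref{roots}(i), since the bundle has degree $6$. Source and target both have dimension $12$, so the map is dominant.
\end{proof}

We may now read \eqref{second} on $T$, where it becomes $2H|_T\sim 2D'+R+y$. Hence $M:=\O_T(H)(-D')$ satisfies $M^2\simeq A(y)$, with $A=\O_T(F)$.

\begin{prop}\label{step2}
The map $\B\dashrightarrow\T$ given by $(T,y,M,D',R)$ is birational.
\end{prop}

\begin{proof}
Both spaces are irreducible of dimension $22$, so it suffices to recover a general point of $\B$ from its image. The main task is to recover $X$.

Let $f:X\to\PP^1$ be the map given by $|F|$, and set $\V:=f_*\O_X(H)$. This bundle has rank $3$ and embeds $X$ in $\PP(\V)$ as a conic bundle. Since $\chi(H)=4$ and $h^1(H-F)=0$, we have $\V\simeq\O(1)\oplus\O^{\oplus2}$. The class $H-T=-5F-G+E$ has no cohomology on any fibre of $f$. Hence $\V\simeq f_*(M(D'))$, and the embedding $T\subset\PP(\V)$ is determined by the point of $\T$.

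Define $\I_X\subset\I_T$ by the exact sequences
\begin{gather*}
0\to\I_X\to\Sym^2\V\to f_*\O_X(2H)\to0,\\
0\to\I_T\to\Sym^2\V\to f_*\O_T(2H)\to0.
\end{gather*}
The line bundle $\I_X$ gives the equation of $X$, and it has degree $4-6=-2$. Moreover,
\[
\I_T/\I_X\simeq f_*\O_X(2H-T)=f_*\O_X(G-2F)\simeq\O(-2)^{\oplus2}.
\]
Thus $\I_T\simeq\O(-2)^{\oplus3}$, and $\I_X$ is determined by the line $H^1(\I_X)\subset H^1(\I_T)$.

Since $H^1(\Sym^2\V)=0$, the coboundary map $H^0(\O_X(2H))\to H^1(\I_X)$ is onto. As $\Gamma$ is general, its equation $\gamma$ has nonzero coboundary. By functoriality, the line $H^1(\I_X)$ is spanned by the image of $\gamma|_T$ under $H^0(\O_T(2H))\to H^1(\I_T)$. But $\gamma|_T$ has divisor $2D'+R+y$, which is known. This recovers $X$, together with $F$, $H$ and $G=2H-T+2F$.

Finally, $\Gamma$ is determined by $\Gamma|_T$, because $h^0(G-2F)=0$. The point $x$ is residual to $R$ in a fibre of $\Gamma\to\PP^1$, and $N_1=\O_\Gamma(G-F)(D'-x)$.
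\end{proof}

\begin{prop}\label{step3}
The space $\T$ is unirational.
\end{prop}

\begin{proof}
Take a general curve $\Lambda$ of genus $2$, a general $y\in\Lambda$ and a general $\xi\in\Pic^1(\Lambda)$. The pencils $|K_\Lambda|$ and $|2\xi+y|$ embed $\Lambda$ in $\PP^1\times\PP^1$. Denoting the corresponding rulings again by $F$ and $G$, we have $\Lambda\in|3F+2G|$. Choose a general divisor $D_0\in|(2F+G)|_\Lambda+\xi|\simeq\PP^6$. It has degree $8$, and
\[
2D_0+y\sim(4F+3G)|_\Lambda.
\]
Since $h^1(F+G)=0$ and $h^0(F+G)=4$, the curves $T\in|4F+3G|$ with $T|_\Lambda=2D_0+y$ form an affine space of dimension $4$. A general one is smooth off $\Lambda$ by Bertini's theorem. It is also smooth along $\Lambda$, because $|F+G|$ is base point free. So $T$ is a trigonal curve of genus $6$ with $A=\O_T(F)$. As $\Lambda|_T=2D_0+y$, the bundle $M:=\O_T(2F+G)(-D_0)$ satisfies $M^2\simeq A(y)$.

The tuples $(\Lambda,y,D_0,T)$ depend on $(3+1+2)+6+4=16$ moduli, while the triples $(T,y,M)$ form an irreducible space of dimension $14$. The embedding of $T$ is given by $|A|$ and $|K_T-2A|$, and $\Lambda$ is determined by $\Lambda|_T$. So a tuple is determined by $(T,y,M)$ and a member of the linear system $|D_0|=|K_T-M|$ on $T$. This system is nonspecial. Indeed, $|K_T|$ is cut out by $|2F+G|$, and no curve in that system contains $D_0$, since $(2F+G)\cdot\Lambda=7$. Hence $|D_0|$ is a net. Comparing dimensions, we see that $(T,y,M)$ is general and that $D_0$ is general in the net.

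Now mark two distinct points $p_1,p_2$ of $D_0$ and four further points $p_3,\ldots,p_6$ of $T$. The member of the net through two general points of $T$ is a general member. So the marked family dominates the space of tuples $(T,y,M,p_1,\ldots,p_6)$.

The marked family is irreducible and unirational, because its members can be chosen in the following order.
\begin{itemize}
\item Choose $(\Lambda,y,q_1,q_2,p_1,p_2)$ in the unirational space $\M_{2,5}$, and set $\xi=q_1+q_2-y$.
\item Choose $D_0$ in the $\PP^4$ of divisors containing $p_1+p_2$.
\item Choose general points $p_3,\ldots,p_6\in\PP^1\times\PP^1$. They single out one curve $T$.
\end{itemize}
We then dominate $\T$ by choosing $D'\in|p_1+\cdots+p_6+y|$ and $R\in|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{82}]
A general point of $\T$ has no automorphisms and includes a marked point of $T$. So the tuple $(T,y,M,D',R)$ is defined over the function field of $\T$. The reconstruction in Proposition \ref{step2} takes place over this field, and it produces $N_1$ as an actual line bundle. By Proposition \ref{step1}, the space $\A$ is therefore birational to $\T\times\PP^1$. We conclude by \eqref{dom} and Proposition \ref{step3}.
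\end{proof}

\section{The case $\R_{6,2}$}\label{sec:62}

In genus $6$ one contact curve is enough.

\begin{thm}
The moduli space $\R_{6,2}$ is unirational.
\end{thm}

\begin{proof}
Take a general plane quartic $Y$, general points $y,z\in Y$ and a general $\xi\in\Pic^6(Y)$. Let $\ell$ be the class of a line. Choose general divisors
\[
q\in|4\ell+z-y-2\xi|\simeq\PP^1,\qquad D\in|\xi|\simeq\PP^3.
\]
Then $y$, $z$ and the four points of $q$ are general on $Y$. Let $S$ be the quintic del Pezzo surface obtained by blowing up $q$, with exceptional divisor $E$. We view $Y$ as a curve in $|4\ell-E|$. Let $\Phi\in|2\ell-E|$ be the conic through $z$, and write $\Phi|_Y=z+R$. Then $-2K_S\sim Y+\Phi$ restricts on $Y$ to the class of $2D+y+R$.

Since $h^1(\Phi)=0$ and $|\Phi|$ is a base point free pencil, the curves $C\in|-2K_S|$ with $C|_Y=2D+y+R$ form an affine plane. As in Proposition \ref{step3}, a general one is smooth, and it has genus $6$. Write $\Phi|_C=R+x$. We have $x\neq y$, since $y\notin\Phi$. The relation $Y-\Phi\sim2\ell$ gives $2\ell|_C\sim2D+y-x$. Hence $L:=\O_C(\ell)(x-D)$ satisfies $L^2\simeq\O_C(x+y)$.

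The data $(Y,y,z,\xi)$ are dominated by the unirational space $\M_{3,5}$, and all later choices are linear. We thus have a unirational family with
\[
6+2+3+1+3+2=17=\dim\R_{6,2}
\]
moduli. It remains to show that $(C,x+y,L)$ determines these data up to finitely many choices.

By adjunction, $h^0(K_C-2\Phi)=h^0(S,E-\ell)=0$. So $\O_C(\Phi)$ is an isolated point of $W^1_4(C)$. It determines the plane model $|\ell|=|K_C-\Phi|$, the surface $S$ and the divisor $R$.

Next, $D$ is nonspecial on $C$. Otherwise an anticanonical curve would contain $D$. It cannot contain $Y$, so the class $3\ell-q-\xi\sim\xi-\ell+y-z$ would be effective on $Y$. This is impossible for a general class of degree $2$. Hence $D$ is the only member of $|\ell+x-L|$. Finally, $Y$ is determined by $Y|_C=2D+y+R$, because $h^0(-\Phi)=0$. The remaining data are then determined as well.
\end{proof}

This completes the proof of Theorem \ref{main1}.

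\section{Divisors coming from difference maps}\label{sec:div}

In this section we assume $g\geq9$ and $g>2n$, and we set $r:=g-1$. All divisor classes have rational coefficients.

Let $\P$ be the smooth stack of pairs $(C,L)$, where $C$ is a semistable curve of genus $g$ whose stable model has at most one node, and $L$ is a line bundle of degree $n$. The pairs with $C$ not stable have codimension $2$, so we may disregard them when computing classes. Let $\pi:\mathcal C\to\P$ be the universal curve, $\omega$ its dualizing sheaf and $\L$ the universal line bundle. From $\Mb_g$ we pull back the classes $\lambda$, $\delta=\sum_{i\geq0}\delta_i$, $\delta':=\sum_{i\geq1}\delta_i$ and $\kappa=12\lambda-\delta$. We set
\[
a:=\pi_*(\L\cdot\L),\qquad b:=\pi_*(\L\cdot\omega),\qquad\vartheta:=-\frac a2+\frac{n}{2r}\,b.
\]
We write $c\geq0$ if $c$ is the class of an effective divisor that does not contain the image of $\R_{g,2n}$.

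\begin{prop}\label{eff}
Set $\epsilon:=0$ if $g+n$ is odd and $\epsilon:=1$ if $g+n$ is even. Then
\[
\mathfrak E:=4\vartheta-4\lambda+\frac{r^2-\epsilon r-n^2}{r(r-1)}\,(10\lambda-\delta)+\frac{\epsilon}{r}\,\kappa\;\geq\;0 .
\]
\end{prop}

Let $Q$ be the dual of the kernel of the evaluation map $\pi^*\pi_*\omega\to\omega$. On a smooth hyperelliptic curve with pencil $h$, one has $Q\simeq h^{\oplus r}$. On a smooth nonhyperelliptic curve, writing $C_j=\Sym^j(C)$, the theorem of \cite{FMP} states that
\begin{equation}\label{fmp}
\{\xi\in\Pic^{r-2j}(C)\;|\;h^0(\textstyle\bigwedge^jQ\otimes\xi)>0\}=C_{r-j}-C_j\qquad(1\leq j\leq r/2).
\end{equation}

The image of the evaluation map is $\omega$ twisted by the ideal of the separating nodes. Hence $Q$ is locally free of rank $r$, with $c_1(Q)=\omega-\lambda$ and $\pi_*\ch_2(Q)=-\kappa/2+\delta'$. Recall that
\[
\ch_2({\textstyle\bigwedge^j}Q)=\tbinom{r-2}{j-1}\ch_2(Q)+\tfrac12\tbinom{r-2}{j-2}c_1(Q)^2.
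\]
For a family $\mathcal N$ of line bundles of degree $d=r-2j$, the Grothendieck--Riemann--Roch formula then gives
\begin{equation}\label{theta}
\Theta(\mathcal N):=-\frac{c_1(R\pi_*(\bigwedge^jQ\otimes\mathcal N))}{\binom rj}
=-\frac{\pi_*(\mathcal N\cdot\mathcal N)}2+\frac d{2r}\pi_*(\mathcal N\cdot\omega)-\lambda+\frac{u_d}4\gamma,
\end{equation}
where
\[
u_d:=\frac{r^2-d^2}{r(r-1)},\qquad\gamma:=10\lambda-\delta-\delta'.
\]
The bundle $\bigwedge^jQ\otimes\mathcal N$ has Euler characteristic $0$ on the fibres. So $\binom rj\Theta(\mathcal N)$ has a determinantal section, which vanishes where this bundle has cohomology.

\begin{proof}[Proof of Proposition \ref{eff} for $g+n$ odd]
Set $j=(r-n)/2$. On a hyperelliptic curve, $\bigwedge^jQ\otimes L$ is a sum of copies of $h^j\otimes L$. By Lemma \ref{roots}(i), it has no cohomology when $L$ is a square root of a general $B$. Hence $\Theta(\L)\geq0$, and $\mathfrak E=4\Theta(\L)+u_n\delta'\geq0$.
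\end{proof}

From now on $g+n$ is even. We set $\alpha:=(g+n)/2$ and $\beta:=(g-n)/2$. We say that a line bundle $L$ on a smooth curve is \emph{good} if the following holds: whenever $L\simeq\O(D_+-D_-)$ with $D_+\in C_\alpha$ and $D_-\in C_\beta$, the divisors $D_\pm$ are disjoint and $D_++D_-$ is nonspecial. This is an open condition. The difference map is unramified over a good bundle, so such a bundle has finitely many expressions of this form.

\begin{lemma}\label{good}
For a general $(C,B,L)\in\R_{g,2n}$, the bundle $L$ is good.
\end{lemma}

\begin{proof}
We may take $C$ hyperelliptic, with involution $\iota$ and pencil $h$. The bundle $N=L\otimes h^\beta$ has degree $g$. Writing $B=B'+\iota y$, we have $N^2\simeq h^{2\beta+1}(B'-y)$. By Lemma \ref{roots}(ii), for a general $B$ the system $|N|$ consists of one reduced divisor, which must equal $D_++\iota D_-$. This divisor therefore contains no divisor of the form $2p$ or $p+\iota p$. It follows that $D_+$ and $D_-$ are disjoint, and that $D_++D_-$ contains no member of $|h|$. So $D_++D_-$ is nonspecial.
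\end{proof}

Write $D_+=p_1+\cdots+p_\alpha$ and $D_-=p_{\alpha+1}+\cdots+p_g$. The difference map $C^g\to\Pic^n(C)$ has degree $g!$, like the sum map. Let $\varphi:\P'\to\P$ be the normalization of $\P$ in this irreducible cover.

\begin{lemma}\label{limits}
Off a subset of codimension $2$ in $\P'$, the $p_j$ are sections contained in the smooth locus of the fibres. Over a general point of a component of $\delta_i$ with $i\geq1$, the map $\varphi$ is \'etale and exactly $i$ of the points lie on the component of genus $i$. Each subset of $i$ indices occurs equally often.
\end{lemma}

\begin{proof}
Let $C$ have two components, of genera $i$ and $g-i$, and let $L$ be general. Choose the $i$ indices assigned to the first component. Up to twisting at the node, the equation $L\simeq\O(D_+-D_-)$ has $i!$ simple solutions on the first component and $(g-i)!$ on the second, all away from the node. These solutions deform to nearby fibres, and together they account for all $g!$ sheets.

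Now let $C$ be irreducible with one node, and let $L$ be very general. If two or more of the $p_j$ tend to the node, then the pull-back of $L$ to the normalization lies in a countable union of subvarieties of dimension at most $g-2$, a contradiction. If exactly one does, then that section is a Cartier divisor in the family, since $\L$, the fibre and the other sections are Cartier. But a section through a node is not Cartier.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eff} for $g+n$ even]
We work on $\P'$, and write $\langle c\rangle:=\varphi_*(c)/g!$. Set $D=D_++D_-$. The map $\pi_*\O_D(D)\to R^1\pi_*\O$ degenerates where $D$ is special; this is the divisor studied by Logan \cite{Lo}. Its class is $-\lambda+\pi_*(D\cdot\omega-D\cdot D)/2$. We add the effective divisor $2\pi_*(D_+\cdot D_-)$. Both divisors avoid the good bundles, so Lemma \ref{good} gives
\begin{equation}\label{logan}
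-\lambda+\langle\vartheta_1\rangle+\frac{r-n}{2r}\langle\pi_*(D_+\cdot\omega)\rangle+\frac{r+n}{2r}\langle\pi_*(D_-\cdot\omega)\rangle\geq0.
\end{equation}
Here $\vartheta_1$ is defined like $\vartheta$, with $\L_1:=\O(D_+-D_-)$ in place of $\L$. We bound the three averages from above.

For a line bundle of degree $n$ on a curve in $\delta_i$ with $i\geq 1$, let $m$ be its degree on the genus $i$ component minus $n(2i-1)/(2r)$. The class $\vartheta-\frac12\sum m^2\delta_i$, summed over the components of $\delta'$, is unchanged if we twist the bundle by a pull-back or by components of fibres. Since $\L$ and $\L_1$ differ by such twists,
\[
\vartheta_1\leq\varphi^*\vartheta+\tfrac12\textstyle\sum m(\L_1)^2\delta_i.
\]
By Lemma \ref{limits}, the degree of $\L_1$ on the genus $i$ component is the sum of a uniformly chosen subset of $i$ signs, taken from $\alpha$ plus signs and $\beta$ minus signs. Its mean is $in/g$, which differs from $n(2i-1)/(2r)$ by at most $1/4$. Its variance is $4\alpha\beta\, i(g-i)/(g^2r)\leq\alpha\beta/r$. Hence
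\begin{equation}\label{b1}
\langle\vartheta_1\rangle\leq\vartheta+\Big(\frac{\alpha\beta}{2r}+\frac1{32}\Big)\delta'.
\end{equation}

Next, apply \eqref{theta} to the families $L(\mp p)$, parametrized by the smooth points $p$ of the fibres of $\mathcal C$. We obtain effective divisors on $\mathcal C$ with classes
\[
\Theta_\pm=-\frac a2\pm\L+\frac\omega2+\frac{n\mp1}{2r}(b\mp\omega)-\lambda+\frac{u_{n\mp1}}4\gamma,
\]
of degree $g$ on the fibres. By \eqref{fmp}, the part of $\Theta_+$ that dominates $\P$ is supported on the image of $D_+$. This image is irreducible, and $\langle D_+\rangle$ has degree $\alpha$ on the fibres. So $\frac\alpha g\Theta_+-\langle D_+\rangle$ is an effective divisor made of components of fibres. The same holds for $\frac\beta g\Theta_--\langle D_-\rangle$.

Again by \eqref{fmp}, these two divisors do not contain the fibre over a good bundle on a nonhyperelliptic curve. We intersect with $\omega$, which is positive on the components of the fibres, and push forward:
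\begin{equation}\label{b2}
\begin{aligned}
\langle\pi_*(D_+\cdot\omega)\rangle&\leq\frac\alpha g\Big(2r\big(\vartheta-\lambda+\tfrac14u_{n-1}\gamma\big)+\frac\beta r\kappa\Big),\\
\langle\pi_*(D_-\cdot\omega)\rangle&\leq\frac\beta g\Big(2r\big(\vartheta-\lambda+\tfrac14u_{n+1}\gamma\big)+\frac\alpha r\kappa\Big).
\end{aligned}
\end{equation}
Now substitute \eqref{b1} and \eqref{b2} in \eqref{logan}, using
\[
r-n=2\beta-1,\quad r+n=2\alpha-1,\quad u_{n-1}=\frac{4\beta(\alpha-1)}{r(r-1)},\quad u_{n+1}=\frac{4\alpha(\beta-1)}{r(r-1)}.
\]
After dividing by $\alpha\beta/g$, we obtain
\[
4\vartheta-4\lambda+\Big(1-\frac{n^2}{r(r-1)}\Big)\gamma+\frac\kappa r+\Big(\frac g{2r}+\frac g{32\alpha\beta}\Big)\delta'\geq0.
\]
Since $r\geq8$ and $2n\leq r$, the coefficient of $\gamma$ exceeds $0.7$, while the last coefficient is less than $0.6$. So $\mathfrak E$ is the sum of the left-hand side and a positive multiple of $\delta'$.
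\end{proof}

\section{The cases of general type}\label{sec:gt}

\subsection{The compactification}\label{comp}
We keep the assumptions $g\geq9$ and $g>2n$. Let $\overline{\mathcal S}$ be the stack of pairs $(C,B)$, where $C$ is a nodal curve of genus $g$ and $B$ is an effective divisor of degree $2n$ in its smooth locus, with $\omega_C(\varepsilon B)$ ample for small $\varepsilon>0$. This stack is smooth. Its coarse space is projective, being the quotient of a Hassett space \cite{Ha} by the symmetric group.

Let $\Rb\to\overline{\mathcal S}$ be the finite cover parametrizing limit square roots of $\O_C(B)$. It compactifies $\R_{g,2n}$. By \cite[\S\S2--3]{CCC} it has local charts $U/\mathbb G$, with $U$ smooth and $\mathbb G$ finite, as follows.
\begin{itemize}
\item The map from $U$ to the deformation space of $(C,B)$ is given by $t_e=\tau_e^{r_e}$ on the smoothing parameters of the nodes, with $r_e\in\{1,2\}$. It is the identity on the other coordinates. At a separating node, $r_e=2$ exactly when $B$ has odd degree on the two sides.
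\item The group $\mathbb G$ acts compatibly with a homomorphism to ${\rm Aut}(C,B)$. A nontrivial element of the kernel changes the signs of the $\tau_e$ for a set of nodes that disconnects $C$.
\item Inserting a rational curve at each node with $r_e=2$ gives a semistable family over $U$, with exceptional divisor $\mathcal E$. It carries a line bundle $\L$ with $\L^2\simeq\O(B-\mathcal E)$.
\end{itemize}
We regard $\Rb$ as an orbifold with these charts. Off a subset of codimension $2$, the charts map to $\P$. So the classes of Section \ref{sec:div} pull back to $\Rb$, and $\mathfrak E$ is effective there.

\begin{lemma}\label{can}
We have $K_{\Rb}=13\lambda-2\delta-2a+b$.
\end{lemma}

\begin{proof}
The stack of semistable curves has canonical class $13\lambda-2\delta$ by \cite{HM}. The stack $\overline{\mathcal S}$ is smooth over it, with relative tangent bundle $\pi_*\O_B(B)$. The ramification divisor $\rho$ of $\Rb\to\overline{\mathcal S}$ is the sum of the divisors $\{\tau_e=0\}$ with $r_e=2$. Thus
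\[
K_{\Rb}=13\lambda-2\delta+\tfrac12\pi_*(B\cdot\omega-B\cdot B)+\rho.
\]
Now use $2b=\pi_*(B\cdot\omega)$ and $4a=\pi_*(B\cdot B)+\pi_*(\mathcal E\cdot\mathcal E)=\pi_*(B\cdot B)-2\rho$.
\end{proof}

\subsection{A numerical criterion}
Lemma \ref{can} and the definition of $\mathfrak E$ give
\begin{equation}\label{K}
K_{\Rb}=\mathfrak E+\Big(1-\frac{2n}r\Big)b+k\,(s\lambda-\delta),\qquad k=\frac{r^2-2r+n^2+\epsilon}{r(r-1)}\geq\frac78,
\end{equation}
where
\[
s=s(g,n):=\begin{cases}
7+\dfrac{3(n^2-g+1)}{(g-1)(g-3)+n^2}&\text{if $g+n$ is odd,}\\[3mm]
7+\dfrac{3n^2-5(g-2)}{(g-2)^2+n^2}&\text{if $g+n$ is even.}
\end{cases}
\]

\begin{prop}\label{crit}
Assume that $\Mb_g$ carries an effective $\QQ$-divisor of class
\[
\mathfrak D=s_0\lambda-\delta_0-\textstyle\sum_{i\geq1}c_i\delta_i,\qquad\text{with all } c_i\geq24/5.
\]
If $s_0<s$, or if $s_0=s$ and $2n<g-1$, then $\R_{g,2n}$ is of general type.
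\end{prop}

\begin{proof}
We have $k(c_i-1)>3$. So by \eqref{K}, the class $K_{\Rb}-3\delta'$ is the sum of an effective class and
\[
\mathfrak E+(1-2n/r)\,b+k(s-s_0)\lambda.
\]
The class $\binom{g+1}2\omega-\lambda$ on the universal curve is represented by the Weierstrass divisor plus an effective boundary divisor \cite{Cu}. Intersecting with $B$ shows that $g(g+1)b-2n\lambda$ is effective. Under either hypothesis, $K_{\Rb}-3\delta'-\mathfrak E-c\lambda$ is therefore effective for some $c>0$.

On a general fibre of $\Rb\to\Mb_g$, the class $\mathfrak E$ is the pull-back of four times the theta class under the map to $\Pic^n(C)$. This map is generically finite onto its image because $2n<g$, so $\mathfrak E$ is big on the fibre. As $\lambda$ is big on $\Mb_g$, the class $t\mathfrak E+c\lambda$ is big for small $t>0$. Since $\mathfrak E$ is effective, $K_{\Rb}-3\delta'$ is big. We conclude by Proposition \ref{ext}.
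\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the following divisors $\mathfrak D$.
\begin{itemize}
\item For $g=14$ and for odd $g\neq13$, we take a Brill--Noether divisor. By \cite[Thm.~1]{EH}, it has $s_0=6+12/(g+1)$ and $c_i=6i(g-i)/(g+1)\geq24/5$.
\item For even $g\geq18$, we take the Petri divisor. By \cite[Thm.~2]{EH}, it has $s_0=6+(14g+4)/(g^2+2g)$ and $c_i\geq c_1>5$.
\item For $g=10,12,13,16$, we take the divisors of slopes $7$, $4415/642$, $5059/749$ and $407/61$ constructed in \cite{FP}, \cite{FV2}, \cite{FJP} and \cite{Fa}, respectively. By \cite[Thm.~1.1]{FP}, they satisfy $c_1\geq12-s_0$ and $c_i\geq6i+18-(i+1)s_0$ for $2\leq i\leq g/2$. So all $c_i\geq5$.
\end{itemize}
For fixed $g$ and fixed parity of $n$, the number $s(g,n)$ increases with $n$. It is thus enough to evaluate it at the two smallest values of $n$ allowed by the theorem (only $n=4$ occurs for $g=9$). This gives the following bounds.
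\[
\begin{array}{c|ccccccccc}
g&9&10&11&12&13&14&16&\text{odd}\geq15&\text{even}\geq18\\ \hline
n\geq&4&3&4&3&2&3&2&2&2\\
s\geq&7.375&7&7.18&6.94&6.78&6.92&6.71&6.78&6.73\\
s_0\leq&7.2&7&7&6.88&6.76&6.8&6.68&6.75&6.72
\end{array}
\]
Equality $s=s_0$ occurs only for $(g,n)=(10,3)$, where $2n<g-1$. So Proposition \ref{crit} applies in every case.
\end{proof}

\subsection{The range $g\leq2n$}
Corollary \ref{class} follows from Theorem \ref{main2}(a) and the next statement, which is a direct consequence of known results.

\begin{prop}\label{picard}
Let $2\leq g\leq2n$. Then $\R_{g,2n}$ is not of general type, and it is unirational if and only if $g\leq9$.
\end{prop}

\begin{proof}
The map $(C,B,L)\mapsto(C,L)$ dominates the universal Picard variety of degree $n$, and $B$ varies in $|L^2|\simeq\PP^{2n-g}$. So $\R_{g,2n}$ is covered by rational images of varieties $\Pic^n(C)\times\PP^{2n-g}$, and it is not of general type.

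For $g\geq10$, the universal Picard variety has nonnegative Kodaira dimension in every degree \cite{FV1,BFV,CKV}. Hence $\R_{g,2n}$ is not unirational.

For $g\leq9$, the space $\M_{g,g}$ is unirational (cf.\ \cite{Lo,Ve}). Fix nonzero integers $m_1,\ldots,m_g$ with sum $n$. Then $L=\O_C(\sum m_jp_j)$ is general when the $p_j$ are. The projective bundle with fibre $|L^2|$ over an open subset of $\M_{g,g}$ therefore dominates $\R_{g,2n}$.
\end{proof}

\appendix
\section{Extension of pluricanonical forms}\label{app}

We adapt the analysis of automorphisms made in \cite{HM} for stable curves, and in \cite{Lu,FL} for spin and Prym curves. The notation is that of \S\ref{comp}.

\begin{prop}\label{ext}
Let $g\geq9$. Every section of $l(K_{\Rb}-3\delta')$, with $l\geq 1$, defines a regular $l$-canonical form on any desingularization of the coarse space of $\Rb$.
\end{prop}

\begin{proof}
Let $v$ be the valuation of a prime divisor on the desingularization. Take a chart $U/\mathbb G$ at a general point of its centre, and extend $v$ to a $\QQ$-valued valuation on $U$. If the inertia group is trivial, the form is regular at $v$. Otherwise this group has a generator $\sigma\neq1$ such that $v(z)\equiv w\pmod\ZZ$ whenever $\sigma^*z=e^{2\pi iw}z$. We call $w\in[0,1)$ the \emph{weight} of $z$. The \emph{age} of a representation is the sum of its weights, and $\age(\sigma)$ denotes the age of the cotangent space of $U$.

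Choose coordinates $z_i$ that are eigenfunctions of $\sigma$. The form $\bigwedge dz_i/z_i$ has at most logarithmic poles on any model. So our form has order at least $l\,(\sum v(z_i)+3v(\delta')-1)$ at $v$. It therefore suffices to rule out
\begin{equation}\label{junior}
\age(\sigma)+3v(\delta')<1.
\end{equation}

Assume \eqref{junior}, and let $(C,B)$ correspond to a general point of the fixed locus $U^\sigma$. The age is constant along $U^\sigma$. For each node $e$ of $C$, the function $\tau_e$ vanishes on $U^\sigma$, which contains the centre of $v$. Hence $v(\tau_e)>0$, and $\sigma$ has no nonzero invariant vector in the span of the $d\tau_e$.

Let $C_j$ be the normalized components of $C$. Let $P_j\subset C_j$ be the set of branches of nodes, and let $B_j$ be the part of $B$ on $C_j$. Modulo the $d\tau_e$, the cotangent space is $\bigoplus V_j$, where $V_j$ is dual to the space of first order deformations of $(C_j,P_j,B_j)$. If $\sigma$ preserves $C_j$, we denote by $m_j$ its order on $C_j$ and by $a_j$ the age of $V_j$. As virtual representations,
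\[
V_j^\vee=H^1(T_{C_j})+H^0(\O_{P_j+B_j}(P_j+B_j))-H^0(T_{C_j}).
\]
We will use the following facts.
\begin{itemize}
\item[(a)] If $\sigma$ permutes $q$ coordinates cyclically up to scalars, they contribute at least $(q-1)/2$ to the age.
\item[(b)] If $C_j$ has genus at least $2$, $m_j>1$ and $a_j<1$, then $m_j=2$ and the genus is at most $3$. This follows from the classification of automorphisms with age less than $1$ on $H^0(\omega_{C_j}^2)$ in \cite[\S1]{HM}.
\item[(c)] Let $C_j$ be elliptic, with $\sigma$ acting on $H^0(\omega_{C_j})$ by $\zeta\neq1$. Then $V_j$ has the eigenvalue $\zeta^2$. It has in addition the eigenvalue $\zeta$ if $P_j$ contains a fixed point and $\deg(P_j+B_j)\geq2$. It has in addition the eigenvalue $-\zeta$ if $P_j$ contains an orbit of length $2$.
\item[(d)] Let $m_j>2$. If $P_j$ contains an orbit of length $4$, then $a_j\geq1/2$ by (a), since $H^0(T_{C_j})^\vee$ has age at most $1$. If $P_j$ contains an orbit of length $2$, then $C_j$ is not rational, and (b), (c) and \eqref{junior} give $m_j=4$ and $a_j\geq3/4$.
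\end{itemize}

\emph{Step 1: every node is fixed.} Suppose not. By (a), $\sigma$ exchanges two nodes $e,e'$ and fixes the others. This pair contributes $1/2+w$, where $w$ is the weight of $\tau_e$ for $\sigma^2$. Thus $0<w<1/2$, and $\bigoplus V_j$ has age less than $1/2$. In particular $\sigma^2$ does not fix $dt_e$, so it is not the identity on some component $C_j$ through $e$. By (d), $\sigma$ does not preserve $C_j$. By (a) we get $V_j=0$, so $C_j$ is rational with three special points.

If the orbit of $C_j$ had length at least $3$, its members would carry no fixed node. They would then have only the four branches of $e$ and $e'$ in total, which is impossible. So $\sigma^2$ preserves $C_j$, and it must exchange the two branches of a node on $C_j$. This node is one of $e,e'$, and the other lies on $\sigma(C_j)$. The third special point then joins $C_j$ to $\sigma(C_j)$. This gives $g=2$, a contradiction.

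\emph{Step 2: the components.} Every component is preserved. Otherwise $C$ would consist of $C_j$ and $\sigma(C_j)$, with $\dim V_j\leq1$, and so $g\leq3$.

Suppose that $\sigma$ exchanges the branches of a node $e$ on $C_j$. If $m_j>2$, then (d) gives $m_j=4$ and $a_j\geq3/4$. In that case $t_e$ has weight $1/2$, so $\tau_e$ has weight at least $1/4$, contradicting \eqref{junior}. Hence $m_j=2$. Then $t_e$ is invariant and $\tau_e$ has weight $1/2$. From now on we include this weight in $a_j$.

Call $C_j$ a \emph{tail} if it is elliptic, $P_j$ is one point and $B_j=0$. Suppose that $m_j>1$ and that $C_j$ is not a tail. Let $k_j$ be the number of fixed points in $P_j$. We claim that $a_j\geq1/2$, that $k_j\leq2$, and that
\begin{equation}\label{list}
m_j=2,\qquad\text{or}\quad m_j=4\text{ and }a_j\geq3/4,\qquad\text{or}\quad m_j=6\text{ and }k_j=1.
\end{equation}
For an involution, three fixed points in $P_j$ would give $a_j\geq1$. With the preceding paragraph, this settles the case in which $P_j$ has a point that is not fixed. Now let all points of $P_j$ be fixed; note that $P_j\neq\emptyset$ by (b). If $C_j$ is rational, then $k_j=2$ and $B_j$ is a nonempty sum of free orbits, so $a_j\geq(m_j-1)/2$ and $m_j=2$. If $C_j$ is elliptic, the claim follows from (c). In higher genus it follows from (b), as each point of $P_j$ contributes $1/2$.

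\emph{Step 3: $C$ has a separating node.} Suppose first that $\age(\sigma)<1/2$. Then $\sigma$ acts nontrivially on $C$, and by Step 2 it does so only on tails. Let $w$ be the weight of the $1$-form on such a tail, and let $e$ be its node. Then $r_e=1$ and $t_e$ has weight $w$. By (c), the left-hand side of \eqref{junior} is at least $\{2w\}+4w$, where braces denote the fractional part. This is at least $1$, because $w=1/6$ or $w\geq1/4$.

Suppose now that $\age(\sigma)\geq1/2$, and let $e$ be a separating node. By \eqref{junior}, we have $0<v(t_e)<1/6$. All the $m_j$ lie in $\{1,2,3,4,6\}$. So one component through $e$ has $m_j=4$, and the other has $m_j=3$ or $6$. They are not both tails. By (c) and \eqref{list}, together they contribute at least $3/4+1/3$ or $1/2+1/2$, a contradiction.

\emph{Step 4: $C$ has no separating node.} If $\sigma$ acts trivially on $C$, it changes the sign of at least two of the $\tau_e$, so its age is at least $1$. Otherwise, since there are no tails, exactly one component $C_j$ has $m_j>1$. It is not the only component of $C$, as (b) and Step 2 would then give $g\leq5$. So $k_j=2$, and both fixed branches are glued to components on which $\sigma$ is trivial. At each of these two nodes, $\tau_e$ has weight at least $1/(2m_j)$. By \eqref{list}, we get $\age(\sigma)\geq a_j+1/m_j\geq1$. This contradiction concludes the proof.
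\end{proof}

\begin{thebibliography}{NOV}

\bibitem[BFV]{BFV} G.~Bini, C.~Fontanari, F.~Viviani, \emph{On the birational geometry of the universal Picard variety}, Int. Math. Res. Not. (2012), 740--780.

\bibitem[Bu]{Bu} A.~Bud, \emph{The birational geometry of $\overline{\mathcal R}_{g,2}$ and Prym-canonical divisorial strata}, arXiv:2104.01718.

\bibitem[CCC]{CCC} L.~Caporaso, C.~Casagrande, M.~Cornalba, \emph{Moduli of roots of line bundles on curves}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3733--3768.

\bibitem[CKV]{CKV} S.~Casalaina-Martin, J.~L.~Kass, F.~Viviani, \emph{The singularities and birational geometry of the universal compactified Jacobian}, arXiv:1408.3494.

\bibitem[Cu]{Cu} F.~Cukierman, \emph{Families of Weierstrass points}, Duke Math. J. \textbf{58} (1989), 317--346.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

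\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\geq23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem[Fa]{Fa} G.~Farkas, \emph{Syzygies of curves and the effective cone of $\overline{\mathcal M}_g$}, Duke Math. J. \textbf{135} (2006), 53--98.

\bibitem[FJP]{FJP} G.~Farkas, D.~Jensen, S.~Payne, \emph{The non-abelian Brill--Noether divisor on $\overline{\mathcal M}_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$}, arXiv:2110.09553.

\bibitem[FL]{FL} G.~Farkas, K.~Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 755--795.

\bibitem[FMP]{FMP} G.~Farkas, M.~Musta\c{t}\u{a}, M.~Popa, \emph{Divisors on $\mathcal M_{g,g+1}$ and the minimal resolution conjecture for points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 553--581.

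\bibitem[FP]{FP} G.~Farkas, M.~Popa, \emph{Effective divisors on $\overline{\mathcal M}_g$, curves on $K3$ surfaces, and the slope conjecture}, J. Algebraic Geom. \textbf{14} (2005), 241--267.

\bibitem[FV1]{FV1} G.~Farkas, A.~Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, Comment. Math. Helv. \textbf{88} (2013), 587--611.

\bibitem[FV2]{FV2} G.~Farkas, A.~Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. \textbf{180} (2014), 927--970.

\bibitem[HM]{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem[Ha]{Ha} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[KLV]{KLV} A.~L.~Knutsen, M.~Lelli-Chiesa, A.~Verra, \emph{(Uni)rational parametrizations of $\mathcal R_{g,2}$, $\mathcal R_{g,4}$ and $\mathcal R_{g,6}$ in low genera}, arXiv:2310.16635.

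\bibitem[Lo]{Lo} A.~Logan, \emph{The Kodaira dimension of moduli spaces of curves with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

\bibitem[Lu]{Lu} K.~Ludwig, \emph{On the geometry of the moduli space of spin curves}, J. Algebraic Geom. \textbf{19} (2010), 133--171.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Prym varieties I}, in: Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[NOV]{NOV} J.~C.~Naranjo, A.~Ortega, \emph{Generic injectivity of the Prym map for double ramified coverings}, with an appendix by A.~Verra, arXiv:1708.06512.

\bibitem[Ve]{Ve} A.~Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compos. Math. \textbf{141} (2005), 1425--1444.

\end{thebibliography}

\end{document}
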